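\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\claimbox}[1]{\parbox{0.85\textwidth}{\emph{#1}}}
\newcommand{\spec}[1]{\par\medskip\noindent{\bf #1:} }
\DeclareMathOperator{\cl}{cl}

\title{Three-coloring graphs of diameter three in nearly optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that solves the \textsc{$3$-coloring problem} and the \textsc{$3$-list coloring problem} for $n$-vertex graphs of diameter at most three in time $2^{O(\sqrt n\log n)}$. The best previous bound, due to Groenland, Koerts and Spirkl, was $2^{O(n^{2/3-\varepsilon})}$ for every $\varepsilon<1/33$. Mertzios and Spirakis showed that time $2^{o(\sqrt n)}$ is impossible under the Exponential Time Hypothesis. Our algorithm therefore closes the gap left by their work, up to a factor of $\log n$ in the exponent.

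More generally, time $2^{O(\sqrt{kn}\log n)}$ suffices if no $k+1$ vertices are pairwise at distance at least four, and this bound is optimal in the same sense.
\end{abstract}

\section{Introduction}\label{sec:intro}

We consider finite graphs without loops or parallel edges. The number of vertices of the input graph $G$ is denoted by $n$, and we assume that $n\geq2$. Logarithms have base two, and $[m]$ stands for $\{1,\ldots,m\}$. By a \emph{$3$-coloring} of $G$ we always mean a proper one, that is, a map $c:V(G)\to[3]$ that takes different values on the ends of each edge. The \textsc{$3$-coloring problem} asks whether a given graph has a $3$-coloring.

A \emph{list assignment} $L$ for $G$ gives each vertex $v$ a set $L(v)\subseteq[3]$. A $3$-coloring $c$ \emph{respects} $L$ if $c(v)\in L(v)$ for every $v$. The \textsc{$3$-list coloring problem} asks, for given $G$ and $L$, whether some $3$-coloring of $G$ respects $L$.

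The \emph{distance} between two vertices is the least number of edges of a path joining them (infinite if there is no such path), and the \emph{diameter} of $G$ is the largest distance between two of its vertices. The \emph{Exponential Time Hypothesis} (ETH) asserts that, for some $\gamma>0$, 3-SAT with $N$ variables cannot be solved in time $O(2^{\gamma N})$.

Assuming ETH, the \textsc{$3$-coloring problem} cannot be solved in time $2^{o(n)}$ \cite{IPZ}, and a bound on the diameter usually does not help. The same lower bound holds for graphs of diameter four, and with four or more colors it holds for graphs of diameter two; see \cite{DPR,MS}. For three colors and diameter at most three the situation is different. Subexponential algorithms for diameter two were given by Mertzios and Spirakis \cite{MS} and by D\k{e}bski, Piecyk and Rz\k{a}\.zewski \cite{DPR}. For diameter three, the following results are known.

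\begin{theorem}[\cite{MS}]\label{MSthm}
The \textsc{$3$-coloring problem} is $NP$-complete for graphs of diameter at most three. Assuming ETH, it cannot be solved for these graphs in time $2^{o(\sqrt n)}$.
\end{theorem}

\begin{theorem}[\cite{DPR}]\label{DPRthm}
The \textsc{$3$-list coloring problem} can be solved in time $2^{O((n\log n)^{2/3})}$ for graphs of diameter at most three.
\end{theorem}

\begin{theorem}[\cite{GKS}]\label{GKSthm}
For every fixed $\varepsilon<1/33$, the \textsc{$3$-list coloring problem} can be solved in time $2^{O(n^{2/3-\varepsilon})}$ for graphs of diameter at most three.
\end{theorem}

Closing the gaps left in \cite{MS} is stated as an open problem in \cite{DPR}. Groenland, Koerts and Spirkl \cite{GKS} asked whether either of the bounds in Theorems~\ref{MSthm} and~\ref{DPRthm} is close to tight, and Theorem~\ref{GKSthm} shows that the second is not. This leaves the correct power of $n$ in the exponent between $1/2$ and $7/11$. Our main result shows that it is $1/2$.

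\begin{theorem}\label{main}
The \textsc{$3$-list coloring problem} can be solved in time $2^{O(\sqrt n\log n)}$ for graphs of diameter at most three.
\end{theorem}

The algorithm is deterministic, uses polynomial space, and finds a coloring when there is one. We do not know whether the factor $\log n$ can be removed.

In fact we prove more. Call a set of vertices \emph{scattered} if every two of its members are at distance at least four in $G$. Thus $G$ has diameter at most three exactly when it has no scattered set of size two.

\begin{theorem}\label{general}
For all $k\geq1$, the \textsc{$3$-list coloring problem} can be solved in time $2^{O(\sqrt{kn}\log n)}$ for instances in which no $k+1$ vertices with lists of size three form a scattered set. The implied constant does not depend on $k$.
\end{theorem}

As we show in Section~\ref{sec:lower}, the term $\sqrt{kn}$ cannot be improved unless ETH fails.

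For $X\subseteq V(G)$, let $G|X$ be the subgraph induced on $X$, and let $N(X)$ be the set of all vertices that have a neighbor in $X$. We do not remove the members of $X$ from $N(X)$, and so $X\subseteq X'$ implies $N(X)\subseteq N(X')$. We write $N(y)$ for $N(\{y\})$. An \emph{$X$-component} is the vertex set of a component of $G|N(X)$. For every $u\in V(G)$, whether or not it lies in $N(X)$, let $K_X(u)$ be the vertex set of the component of $G|(N(X)\cup\{u\})$ that contains $u$. The \emph{weight} of $X$ is the integer
\[
w(X)=2^{|N(X)|}\prod_{u\in V(G)}|K_X(u)|.
\]
Given an integer $t\geq1$, a vertex $y$ is \emph{$t$-light for $X$} if $w(X\cup\{y\})<2^t\,w(X)$.

A \emph{seed} of $G$ is a triple $P=(X_1,X_2,X_3)$ of pairwise disjoint subsets of $V(G)$. A $3$-coloring $c$ \emph{extends} $P$ if $c(x)=r$ for all $r\in[3]$ and $x\in X_r$. The seed is \emph{$t$-saturated} if every vertex of $G$ is $t$-light for at least one of $X_1,X_2,X_3$.

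The proof of Theorem~\ref{general} falls into two independent parts. The first reduces the problem to extending a saturated seed.

\begin{theorem}\label{saturate}
There is an algorithm with the following input and output.
\spec{Input} A graph $G$ and an integer $t\in[n]$.
\spec{Output} A collection $\mathcal P$ of $t$-saturated seeds of $G$ such that
\begin{enumerate}
\item $|\mathcal P|\leq M_1$, where $M_1=3^{3n\log(2n)/t}$; and
\item every $3$-coloring of $G$ extends a member of $\mathcal P$.
\end{enumerate}
It lists the members of $\mathcal P$ in time $M_1n^{O(1)}$ and polynomial space.
\end{theorem}

The second replaces a saturated seed by list assignments with short lists.

\begin{theorem}\label{shrink}
There is an algorithm with the following input and output.
\spec{Input} A graph $G$, integers $k,t\in[n]$, a set $U\subseteq V(G)$ with no scattered subset of size $k+1$, and a $t$-saturated seed $P$ of $G$.
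\spec{Output} A collection $\mathcal L$ of list assignments for $G$ such that
\begin{enumerate}
\item $|\mathcal L|\leq M_2$, where $M_2=\big((n+1)3^{3t}\big)^{6k\lceil\log n\rceil}$;
\item $|L'(v)|\leq2$ for all $L'\in\mathcal L$ and $v\in U$; and
\item every $3$-coloring of $G$ that extends $P$ respects a member of $\mathcal L$.
\end{enumerate}
It lists the members of $\mathcal L$ in time $M_2n^{O(1)}$ and polynomial space.
\end{theorem}

The plan resembles the algorithm of Chudnovsky, Spirkl and Zhong \cite{CSZ} for four-coloring $P_6$-free graphs, from which we take the notion of a seed. They keep a precolored seed and guess a few vertices that receive a given color. These witnesses are chosen so that the guess also removes that color from many vertices that are not adjacent to any of them. The process ends with a collection of problems that can be expressed in 2-SAT. In \cite{CSZ}, few witnesses are needed because neighborhoods can be compared in the absence of long induced paths. Our graphs may contain any induced subgraph, and we compare the sizes of the sets $K_X(u)$ instead.

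Let us sketch the argument. If all vertices of $X$ have the same color, then the color of one vertex of an $X$-component determines the colors of the others. The weight measures how far information spreads in this way. While some vertex increases the weight substantially whichever color it gets, we branch on its color; this gives Theorem~\ref{saturate}. At the end every vertex $y$ is light for some $X_r$, and we \emph{mark} at $y$ a color $p\neq r$ that depends only on $r$. Lightness provides a set $Q(y)$ of at most $3t$ vertices. The main step is to show that if two such vertices $y,y'$ both have color $p$ and are at distance at most three, then the colors on $X_r\cup Q(y)$ determine the color of a neighbor of $y'$, or the same holds with $y$ and $y'$ exchanged. It follows that $O(k\log n)$ witnesses take care of all vertices that receive their marked color. Every other vertex can then drop its marked color from its list.

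Several ingredients are standard. Reducing to lists of size two by coloring a dominating set goes back to Edwards \cite{Edwards}. Deducing the color of a vertex from two differently colored neighbors is central in \cite{DPR,GKS}. Charging a vertex each time its component doubles is the usual analysis of merging sets by size. Finally, Lemma~\ref{domination} is a routine extension of the fact that tournaments have dominating sets of logarithmic size \cite{Erdos}.

The remaining sections are arranged as follows. Section~\ref{sec:seed} proves Theorem~\ref{saturate}. In Section~\ref{sec:witness} we define the sets $Q(y)$ and carry out the main step. Section~\ref{sec:lists} proves Theorem~\ref{shrink}, and in Section~\ref{sec:algorithm} we deduce Theorems~\ref{general} and~\ref{main}. Section~\ref{sec:lower} contains the lower bounds.

\section{Growing the seed}\label{sec:seed}

We begin with the basic properties of the sets $K_X(u)$.

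\begin{lemma}\label{basic}
Let $X\subseteq X'\subseteq V(G)$ and $u\in V(G)$.
\begin{enumerate}
\item If $u\in N(X)$, then $K_X(u)$ is the $X$-component containing $u$. Otherwise $K_X(u)$ is the union of $\{u\}$ and the $X$-components that contain a neighbor of $u$.
\item $K_X(u)\subseteq K_{X'}(u)$.
\item $1\leq w(X)\leq w(X')\leq(2n)^n$, and $w(X)$ can be computed in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is immediate from the definition, and the second holds since $N(X)\subseteq N(X')$. Hence no factor in the definition of the weight decreases when $X$ is replaced by $X'$. The factor $2^{|N(X')|}$ is at most $2^n$, and each of the other $n$ factors lies between $1$ and $n$. In particular a weight has $O(n\log n)$ binary digits, and each of its factors can be found by a graph search. Lemma~\ref{basic} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{saturate}]
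We run the following recursive procedure, starting from $(\emptyset,\emptyset,\emptyset)$. Let $P=(X_1,X_2,X_3)$ be the current seed. If $P$ is $t$-saturated, output $P$. Otherwise choose a vertex $y$ that is $t$-light for none of $X_1,X_2,X_3$. Every vertex of $X_r$ is $t$-light for $X_r$, and so $y\notin X_1\cup X_2\cup X_3$. For each $r\in[3]$, apply the procedure to the seed obtained from $P$ by adding $y$ to $X_r$.

By the choice of $y$, in each of the three branches the product $w(X_1)w(X_2)w(X_3)$ is multiplied by at least $2^t$. By Lemma~\ref{basic} this product always lies between $1$ and $(2n)^{3n}$. Thus the recursion has depth at most $3n\log(2n)/t$, and its tree has at most $M_1$ leaves and $O(M_1)$ nodes. Each node takes polynomial time, and a depth-first traversal takes polynomial space.

Every $3$-coloring $c$ extends the initial seed. If $c$ extends a seed at which we branch on $y$, then it also extends the seed obtained by adding $y$ to $X_{c(y)}$. Hence $c$ extends the seed at some leaf, as Theorem~\ref{saturate} requires.
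\end{proof}

\section{Witnesses}\label{sec:witness}

Fix a linear order of $V(G)$. For $X\subseteq V(G)$ and $y\in V(G)$ we define the following sets:
\begin{itemize}
\item $A_X(y)=N(y)\setminus N(X)$;
\item $B_X(y)$ consists of the first vertex of each $X$-component that meets $N(A_X(y))$;
\item $D_X(y)$ is the set of all $u\in V(G)$ with $|K_{X\cup\{y\}}(u)|\geq2|K_X(u)|$; and
\item $Q_X(y)=\{y\}\cup A_X(y)\cup B_X(y)\cup D_X(y)$.
\end{itemize}
These sets do not depend on a coloring, and they can be computed in polynomial time.

\begin{lemma}\label{small}
If $y$ is $t$-light for $X$, then $|Q_X(y)|\leq3t$.
\end{lemma}

\begin{proof}
For $u\in V(G)$ let $\rho(u)=|K_{X\cup\{y\}}(u)|/|K_X(u)|$. By Lemma~\ref{basic}, $\rho(u)\geq1$ for every $u$. Since $y$ is $t$-light for $X$,
\[
2^{|A_X(y)|}\prod_{u\in V(G)}\rho(u)=\frac{w(X\cup\{y\})}{w(X)}<2^t.
\]
It follows that $|A_X(y)|<t$ and $|D_X(y)|<t$.

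Let $C$ be an $X$-component that contains a neighbor of some $a\in A_X(y)$. Then $a\notin C$, and $C\cup\{a\}$ is a subset of $N(X\cup\{y\})$ that induces a connected graph. Therefore $K_X(u)=C$ and $K_{X\cup\{y\}}(u)\supseteq C\cup\{a\}$ for every $u\in C$, and so
\[
\prod_{u\in C}\rho(u)\geq\Big(1+\frac1{|C|}\Big)^{|C|}\geq2.
\]
Since distinct $X$-components are disjoint, $|B_X(y)|<t$. Altogether $|Q_X(y)|\leq1+3(t-1)\leq3t$.
\end{proof}

Let $c$ be a $3$-coloring of $G$. A set $F\subseteq V(G)$ is \emph{$c$-closed} if it contains every vertex that has two neighbors in $F$ with different colors under $c$. An intersection of $c$-closed sets is $c$-closed. Hence every $W\subseteq V(G)$ has a smallest $c$-closed superset, which we denote by $\cl_c(W)$, and $W\subseteq W'$ implies $\cl_c(W)\subseteq\cl_c(W')$.

For distinct vertices $y,y'$, we say that $y$ \emph{covers} $y'$ \emph{with respect to $(c,X)$} if $y'$ has a neighbor in $\cl_c(X\cup Q_X(y))$.

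The next lemma is the main step of the proof. The set $Q_X(y)$ describes what would change if $y$ had the same color as the vertices of $X$, but we use it when $y$ has a different color.

\begin{lemma}\label{cover}
Let $c$ be a $3$-coloring of $G$, let $p,r\in[3]$ be distinct, and let $X$ be a (possibly empty) set of vertices of color $r$. Let $y,y'$ be distinct vertices of color $p$ at distance at most three. Then one of $y,y'$ covers the other with respect to $(c,X)$.
\end{lemma}

\begin{proof}
For $v\in\{y,y'\}$ write $F(v)=\cl_c(X\cup Q_X(v))$. Note that no vertex of $N(X)$ has color $r$.

\begin{equation}\label{spread}
\claimbox{Let $v\in\{y,y'\}$. If an $X$-component $C$ meets $F(v)$, then $C\subseteq F(v)$.}
\end{equation}

Otherwise, since $G|C$ is connected, there are adjacent vertices $z\in C\cap F(v)$ and $z'\in C\setminus F(v)$. The vertex $z'$ has a neighbor $x\in X\subseteq F(v)$, and $c(x)=r\neq c(z)$. Since $F(v)$ is $c$-closed, $z'\in F(v)$, a contradiction. Thus (\ref{spread}) holds.

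\begin{equation}\label{known}
\claimbox{Let $v\in\{y,y'\}$. Then $K_X(u)\subseteq F(v)$ for every neighbor $u$ of $v$.}
\end{equation}

If $u\in N(X)$, then $u$ has a neighbor of color $r$ in $X$ and a neighbor of color $p$ in $Q_X(v)$, namely $v$. Hence $u\in F(v)$, and $K_X(u)\subseteq F(v)$ by (\ref{spread}) and Lemma~\ref{basic}. If $u\notin N(X)$, then $u\in A_X(v)\subseteq F(v)$. In this case every $X$-component that contains a neighbor of $u$ meets $B_X(v)$, and so is contained in $F(v)$ by (\ref{spread}). Again Lemma~\ref{basic} gives $K_X(u)\subseteq F(v)$. Thus (\ref{known}) holds.

\medskip

The vertices $y$ and $y'$ have the same color, and so they are not adjacent. If they have a common neighbor, then it belongs to $F(y)$ by (\ref{known}), and $y$ covers $y'$. We may therefore assume that $G$ has a path with vertices $y,u,u',y'$ in this order.

\begin{equation}\label{disjoint}
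\claimbox{If $K_X(u)\cap K_X(u')=\emptyset$, then one of $y,y'$ covers the other.}
\end{equation}

Reversing the path if necessary, we may assume that $|K_X(u)|\geq|K_X(u')|$. The set $K_X(u)\cup K_X(u')$ induces a connected graph, because $u$ is adjacent to $u'$. It is contained in $N(X\cup\{y\})\cup\{u'\}$, because $u$ is adjacent to $y$. Hence it is a subset of $K_{X\cup\{y\}}(u')$, and
\[
|K_{X\cup\{y\}}(u')|\geq|K_X(u)|+|K_X(u')|\geq2|K_X(u')|.
\]
So $u'\in D_X(y)\subseteq F(y)$, and $y$ covers $y'$. Thus (\ref{disjoint}) holds.

\medskip

By (\ref{disjoint}) we may assume that $K_X(u)$ meets $K_X(u')$. The vertices $u,u'$ are adjacent and neither has color $p$, so one of them has color $r$. Our assumptions are still symmetric, and so we may assume that $c(u)=r$. By (\ref{known}), $K_X(u)\subseteq F(y)$; in particular $u\in F(y)$. It suffices to show that $u'\in F(y)$.

If $u'\in N(X)$, then $u'\in K_X(u)\subseteq F(y)$. So let $u'\notin N(X)$. A common vertex of $K_X(u)$ and $K_X(u')$ lies in
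\[
(N(X)\cup\{u\})\cap(N(X)\cup\{u'\})=N(X).
\]
Let $C$ be the $X$-component containing such a vertex. By Lemma~\ref{basic}, $C\subseteq K_X(u)\subseteq F(y)$, and $C$ contains a neighbor $z$ of $u'$. Now $u$ and $z$ are neighbors of $u'$ in $F(y)$, and $c(u)=r\neq c(z)$. Hence $u'\in F(y)$, which finishes the proof of Lemma~\ref{cover}.
\end{proof}

\section{From saturated seeds to short lists}\label{sec:lists}

The following lemma will select the witnesses.

\begin{lemma}\label{domination}
Let $n\geq2$ and $k\geq1$. Let $J$ be a loopless digraph with at most $n$ vertices, such that among any $k+1$ vertices some two are joined by an arc. Then there is a set $Z\subseteq V(J)$ with $|Z|\leq2k\lceil\log n\rceil$ such that every vertex of $V(J)\setminus Z$ is an out-neighbor of a vertex of $Z$.
\end{lemma}

\begin{proof}
Let $W\subseteq V(J)$ be non-empty, and let $d$ be the maximum out-degree of the subdigraph induced on $W$. Every non-empty $W'\subseteq W$ spans at most $d|W'|$ arcs, and so contains a vertex that is joined to at most $2d$ others in $W'$. By greedy coloring, $W$ is the union of $2d+1$ sets that span no arc. Each of them has at most $k$ vertices, and so $|W|\leq k(2d+1)<2k(d+1)$. Thus some $z\in W$, together with its out-neighbors, accounts for more than $|W|/(2k)$ vertices of $W$.

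Start with $W=V(J)$ and $Z=\emptyset$. While $W\neq\emptyset$, add such a vertex $z$ to $Z$, and delete $z$ and its out-neighbors from $W$. After $j$ steps,
\[
|W|\leq n\Big(1-\frac1{2k}\Big)^j\leq ne^{-j/(2k)}.
\]
This is less than one for $j=2k\lceil\log n\rceil$, and Lemma~\ref{domination} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shrink}]
Let $P=(X_1,X_2,X_3)$, let $S=X_1\cup X_2\cup X_3$, and let $s=6k\lceil\log n\rceil$. Since $P$ is $t$-saturated, we can partition $U$ into sets $U_1,U_2,U_3$ such that every vertex of $U_r$ is $t$-light for $X_r$. Let $p_1=2$, $p_2=3$ and $p_3=1$. For $y\in U_r$ we call $p_r$ the \emph{marked color} of $y$, and we write $Q(y)=Q_{X_r}(y)$.

A \emph{guess} is a pair $(Z,g)$ such that
\begin{itemize}
\item $Z\subseteq U$ and $|Z|\leq s$; and
\item $g$ is a map from $W(Z)=S\cup\bigcup_{y\in Z}Q(y)$ to $[3]$ that takes the value $r$ on $X_r$ for each $r\in[3]$.
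\end{itemize}
For every guess we construct a list assignment $L_{Z,g}$. Start with $F=W(Z)$. While some $v\notin F$ has neighbors $a,b\in F$ with $g(a)\neq g(b)$, take the first such triple $(v,a,b)$, add $v$ to $F$, and let $g(v)$ be the color different from $g(a)$ and $g(b)$. When this stops, define $L_{Z,g}(v)$ by the first of the following rules that applies.
\begin{enumerate}
\item[(a)] If $v\in F$, then $L_{Z,g}(v)=\{g(v)\}$.
\item[(b)] If $v$ has a neighbor in $F$, then $L_{Z,g}(v)=[3]\setminus g(N(v)\cap F)$.
\item[(c)] If $v\in U$, then $L_{Z,g}(v)$ consists of the two colors other than the marked color of $v$.
\item[(d)] Otherwise $L_{Z,g}(v)=[3]$.
\end{enumerate}
Let $\mathcal L$ be the collection of all these list assignments. In each of them, every vertex of $U$ has a list of size at most two. There are at most $(n+1)^s$ choices for $Z$, and by Lemma~\ref{small} each of them leaves at most $3^{3ts}$ choices for $g$. So there are at most $M_2$ guesses. They can be generated one at a time, and each is processed in polynomial time. It remains to prove the third property.

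Let $c$ be a $3$-coloring that extends $P$. For $r\in[3]$ let $Y_r=\{y\in U_r:c(y)=p_r\}$. Then $Y=Y_1\cup Y_2\cup Y_3$ is the set of vertices of $U$ that receive their marked color.

\begin{equation}\label{witnesses}
\claimbox{There is a set $Z\subseteq Y$ with $|Z|\leq s$ such that every vertex of $Y\setminus Z$ has a neighbor in $\cl_c(W(Z))$.}
\end{equation}

Let $J_r$ be the digraph on $Y_r$ with an arc from $y$ to $y'$ whenever $y$ covers $y'$ with respect to $(c,X_r)$. Among any $k+1$ vertices of $Y_r$, some two are at distance at most three in $G$. Both have color $p_r\neq r$, and all vertices of $X_r$ have color $r$, so by Lemma~\ref{cover} they are joined by an arc. Let $Z_r$ be the set given by Lemma~\ref{domination} for $J_r$, and let $Z=Z_1\cup Z_2\cup Z_3$. Then $|Z|\leq s$. If $y'\in Y_r\setminus Z$, then some $y\in Z_r$ covers $y'$. This means that $y'$ has a neighbor in $\cl_c(X_r\cup Q(y))$, which is a subset of $\cl_c(W(Z))$. Thus (\ref{witnesses}) holds.

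\medskip

Let $Z$ be as in (\ref{witnesses}), and let $g$ be the restriction of $c$ to $W(Z)$. Then $(Z,g)$ is a guess. Since $c$ is proper, induction on the steps of the construction shows that $g$ agrees with $c$ on $F$ at all times. Therefore the final set $F$ is $c$-closed, and so $\cl_c(W(Z))\subseteq F$.

We check that $c(v)\in L_{Z,g}(v)$ for every vertex $v$. If the list of $v$ is given by (a) or (b), this holds because $g$ agrees with $c$, and for (d) there is nothing to prove. Suppose that it is given by (c). Then $v\notin F$ and $v$ has no neighbor in $F$. Since $Z\subseteq W(Z)\subseteq F$, it follows from (\ref{witnesses}) that $v\notin Y$. So $c(v)$ is not the marked color of $v$, and again $c(v)\in L_{Z,g}(v)$. Hence $c$ respects $L_{Z,g}$, and the proof of Theorem~\ref{shrink} is finished.
\end{proof}

\section{Assembling the algorithm}\label{sec:algorithm}

The last step uses the following result, which is proved by a reduction to 2-SAT.

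\begin{theorem}[\cite{Edwards}]\label{twolists}
Given a graph $G$ and a list assignment $L$ in which every list has at most two members, one can find in polynomial time a $3$-coloring of $G$ that respects $L$, or determine that there is none.
\end{theorem}

We now prove Theorem~\ref{general}, in the following more explicit form.

\begin{theorem}\label{general2}
There is a deterministic algorithm with the following input and output.
\spec{Input} A graph $G$ and a list assignment $L$ for $G$.
\spec{Output} A $3$-coloring of $G$ that respects $L$, or the answer that there is none.
\par\medskip\noindent
It uses polynomial space and time $2^{O(\sqrt{kn}\log n)}$, where $k$ is the least positive integer such that $U=\{v\in V(G):|L(v)|=3\}$ has no scattered subset of size $k+1$.
\end{theorem}

\begin{proof}
We first find $k$ by examining the subsets of $U$ in order of increasing size. This takes time $n^{k+O(1)}$, which is within the bound because $k\leq n$ and hence $k\leq\sqrt{kn}$. If $k>n/\log^2n$, then $\sqrt{kn}\log n>n$, and we can afford to try all $3^n$ maps from $V(G)$ to $[3]$. So assume that $k\leq n/\log^2n$. Then $k\log^2n\leq\sqrt{kn}\log n$.

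Let $t=\lceil\sqrt{n/k}\,\rceil$; thus $t\in[n]$ and $\sqrt{n/k}\leq t\leq2\sqrt{n/k}$. Let $\mathcal P$ be the collection given by Theorem~\ref{saturate}. For each $P\in\mathcal P$, let $\mathcal L(P)$ be the collection given by Theorem~\ref{shrink}. For each $L'\in\mathcal L(P)$, all the lists $L(v)\cap L'(v)$ have size at most two, and we apply Theorem~\ref{twolists} to them. If one of these calls returns a $3$-coloring, we output it. Otherwise we answer that there is none.

Every coloring that we output respects $L$. Conversely, let $c$ be a $3$-coloring that respects $L$. Then $c$ extends some $P\in\mathcal P$, and so it respects some $L'\in\mathcal L(P)$. The call for this $L'$ returns a coloring. Hence the algorithm is correct.

The seeds and the list assignments are generated one at a time, so polynomial space suffices. The running time is $M_1M_2n^{O(1)}$, and
\[
\log(M_1M_2)=O\Big(\frac{n\log n}{t}+kt\log n+k\log^2n\Big)=O\big(\sqrt{kn}\log n\big).
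\]
Theorem~\ref{general2} follows.
\end{proof}

If $G$ has diameter at most three, then $k=1$, and we obtain Theorem~\ref{main}.

\section{Lower bounds}\label{sec:lower}

Finally we extend the bound of Theorem~\ref{MSthm} to the setting of Theorem~\ref{general}. We use a simplified form of the grid-like construction of Mertzios and Spirakis \cite{MS}.

\begin{lemma}\label{grid}
For every $m\geq1$ there is a graph $H_m$ with $2m^2+m+1$ vertices and diameter at most three, and a set $T$ of $m$ of its vertices, such that every map $f:T\to[3]$ extends to a $3$-coloring of $H_m$.
\end{lemma}

\begin{proof}
The vertices of $H_m$ are $o$, $v_j$, $a_{ij}$ and $b_{ij}$, for $i,j\in[m]$. Its edges are $ov_j$, $v_ja_{ij}$, $v_jb_{ij}$ and $a_{ij}b_{ij'}$, for all $i,j,j'\in[m]$. Let $T=\{a_{ii}:i\in[m]\}$. Every vertex is at distance at most two from each $v_j$, and at distance at most one from some $v_j$. So the diameter is at most three.

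Let $f:T\to[3]$. For each $j\in[m]$ choose $s_j\in\{1,2\}$, with $s_j=f(a_{jj})$ whenever $f(a_{jj})\neq3$. Give $o$ color $3$, and give $v_j$ color $3-s_j$. If $f(a_{ii})=3$, then for every $j$ give $a_{ij}$ color $3$ and $b_{ij}$ color $s_j$. If $f(a_{ii})\neq3$, then for every $j$ give $a_{ij}$ color $s_j$ and $b_{ij}$ color $3$. The result is a $3$-coloring that extends $f$.
\end{proof}

\begin{theorem}\label{lower}
Let $\alpha\in[0,1)$ be rational. Assuming ETH, the \textsc{$3$-coloring problem} cannot be solved in time $2^{o(n^{(1+\alpha)/2})}$ for graphs in which every scattered set has at most $n^\alpha$ vertices.
\end{theorem}

\begin{proof}
Let $G_0$ be a graph with $N$ vertices. Let $k=\lfloor N^{2\alpha/(1+\alpha)}\rfloor$ and $m=\lceil N/k\rceil$; then $1\leq k\leq N$ and $N\leq km\leq2N$. Take $k$ disjoint copies of $H_m$. Identify $V(G_0)$ with a subset of the union of the $k$ copies of $T$, and add the edges of $G_0$. Call the resulting graph $G$.

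By Lemma~\ref{grid}, $G$ has a $3$-coloring if and only if $G_0$ does. A scattered set of $G$ has at most one vertex in each copy of $H_m$, and so has size at most $k$. The number $n$ of vertices of $G$ satisfies $km^2\leq n\leq4km^2$, and therefore
\[
N^{2/(1+\alpha)}\leq\frac{N^2}{k}\leq n\leq\frac{16N^2}{k}\leq32N^{2/(1+\alpha)}.
\]
Hence $k\leq n^\alpha$ and $n^{(1+\alpha)/2}=O(N)$. An algorithm with the stated running time would thus decide in time $2^{o(N)}$ whether $G_0$ has a $3$-coloring. By \cite{IPZ}, this contradicts ETH.
\end{proof}

\end{document}
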